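\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\Part}{\mathcal P}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dA}{\,dA}
\newcommand{\eps}{\varepsilon}

\title[An Orlicz exponent formula for critical circle maps]
{An Orlicz exponent formula for the linearization of critical circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

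\begin{document}

\begin{abstract}
Let $h$ conjugate a critical circle map to the rotation by
$\theta=[a_1,a_2,\ldots]$. We find the best exponential integrability of the
distortion among all extensions of $h$ to the disk. A David extension exists
if and only if $\log a_n=O(\sqrt n)$, so the sufficient condition of Petersen
and Zakeri is also necessary. For the inverse map, the critical exponent is
$(\pi/2)^4\liminf_n\log q_n/\log^2a_{n+1}$, where $q_n$ are the denominators
of the convergents. Both statements follow from one formula, which also covers
subexponential distortion. Consequently, David surgery on the Blaschke model of
a quadratic Siegel polynomial is possible exactly for the Petersen--Zakeri
rotation numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $f$ be a \emph{critical circle map}, that is, an orientation-preserving
real-analytic homeomorphism of $\T=\R/\Z$ with exactly one critical point $c$.
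If its rotation number $\theta=[a_1,a_2,\ldots]$ is irrational, the equation
\[
   h(f(x))=h(x)+\theta,\qquad h(c)=0,
\]
has a unique orientation-preserving homeomorphic solution \cite{Yoc}. By work
of Herman and \'Swi\k atek, this \emph{linearizing map} is quasisymmetric
exactly when the partial quotients $a_n$ are bounded \cite{Her,Swi}. It then
extends quasiconformally to the disk. The Douady--Ghys surgery uses such an
extension to turn a cubic Blaschke product into the polynomial
$P_\theta(z)=e^{2\pi i\theta}z+z^2$ \cite{Dou}.

For unbounded partial quotients one has to allow unbounded distortion. A
homeomorphism $F$ of the disk with distortion $K_F$ is a \emph{David map}
\cite{David} if
\[
   \int_\D e^{pK_F}\dA<\infty\qquad\text{for some }p>0 .
\]
Petersen and Zakeri \cite{PZ} showed that a construction of Yoccoz gives a
David extension of $h$ whenever
\begin{equation}\label{eq:PZ}
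   \log a_n=O(\sqrt n).
\end{equation}
From this they deduced that, for almost every $\theta$, the Julia set of
$P_\theta$ is locally connected and has area zero. Using subexponential
distortion, Shen \cite{Shen} relaxed \eqref{eq:PZ} by logarithmic factors.
Recently Lomonaco, Oliveira and Ratis Laude \cite{LOR} drew attention to the
problem of deciding when $h$ has a David extension, and classified the David
regularity of Yoccoz's particular extension. The general extension theorems
of Zakeri \cite{Zak} and of Karafyllia and Ntalampekos \cite{KN} give
sufficient conditions which are not necessary. To our knowledge, the problem
for arbitrary extensions has remained open.

We therefore ask two questions. Can a better extension be David for some
$\theta$ that violates \eqref{eq:PZ}? When David extensions exist, how large
can the exponent $p$ be? The difficulty is that a David map obeys no pointwise
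bound. An extension is free to move its large distortion onto sets of very
small area, and a lower estimate must take every such choice into account.

Write $q_n$ for the denominators of the convergents of $\theta$. Following
\cite{Mat}, we say that an extension $F$ lies in the \emph{Orlicz heart} if
$e^{pK_F}$ is integrable for every $p>0$.

\begin{introthm}[Theorem~\ref{thm:david}]\label{intro:david}
The linearizing map $h$ has a David extension if and only if
$\log a_n=O(\sqrt n)$. Its inverse has a David extension if and only if
$\log a_{n+1}=O(\sqrt{\log q_n})$. Replacing $O$ by $o$ gives, in each case,
the necessary and sufficient condition for an extension in the Orlicz heart.
\end{introthm}

Theorem~\ref{intro:david} comes from an exact formula. Call a nondecreasing
function $\A:[0,\infty)\to(0,\infty)$ a \emph{gauge} if, for some $N$,
\begin{equation}\label{eq:gauge}
  \A(\lambda t)\le\lambda^N\A(t)\quad(\lambda\ge1,\ t\ge0),\qquad
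  \lim_{t\to\infty}\A(t)/\sqrt t=\infty .
\end{equation}
The David class corresponds to $\max\{1,t\}$, and $\max\{1,t/\log(e+t)\}$ is
another example. For a circle homeomorphism $\phi$, let $p_\A(\phi)$ be the
supremum of the $p\ge0$ for which some extension $F$ has
$e^{p\A(K_F)}\in L^1(\D)$. In the David case we write $p(\phi)$. Let $\Part_n$
be the partition of $\T$ by the points $f^{-j}(c)$, $0\le j<q_n$, and put
\[
   \Sigma_n(h)=\sum_{I\in\Part_n}|I|^2,\qquad
   \Sigma_n(h^{-1})=\sum_{I\in\Part_n}|h(I)|^2,\qquad
   \gamma=\frac{16}{\pi^4}.
\]

\begin{introthm}[Main Theorem~\ref{thm:main} and Theorem~\ref{thm:david}]
\label{intro:formula}
For every gauge $\A$ and for $\phi\in\{h,h^{-1}\}$,
\[
   p_\A(\phi)=\liminf_{n\to\infty}
      \frac{\log(1/\Sigma_n(\phi))}{\A(\gamma\log^2a_{n+1})}.
\]
In particular, the David exponent of $h^{-1}$ depends only on $\theta$:
\[
   p(h^{-1})=\Bigl(\frac\pi2\Bigr)^4\liminf_{n\to\infty}
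      \frac{\log q_n}{\log^2a_{n+1}} .
\]
\end{introthm}

The obstruction in Theorem~\ref{intro:formula} has a parallel in Matsuda's
treatment of David coefficients \cite{Mat}, in which pointwise bounds are
replaced by exponential moments. There, functions on the target plane are
pulled back, the area formula absorbs the Jacobian, and the remaining
distortion is integrated against a weight at a cost logarithmic in the height
of that weight. A deformation of size $t$ on a set of area $s$ has Orlicz norm
about $t/\log(1/s)$. Matsuda compares this norm with averages against
probability kernels concentrating at the boundary, and finds an obstruction to
differentiability of the exterior Schwarzian. Similar averages appear in
the nonlinear extension problem. For each large $a_{n+1}$ we construct a
density, of height at most $Ca_{n+1}^2/\Sigma_n$, against which the distortion
of \emph{every} extension has mean at least $(\gamma-o(1))\log^2a_{n+1}$. The
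underlying inequality is a form of the classical length--area method.

For the opposite estimate we keep Yoccoz's decomposition of the disk into
layers \cite[Section~6]{PZ}, but replace his map on each cell. His bound for
the distortion is $C(1+\log^2a_{n+1})$. Our map attains the constant $\gamma$
asymptotically. The same sine and cosine profiles occur in both estimates.

Theorem~\ref{intro:formula} also delimits the surgery. Let
$B_\theta(z)=e^{2\pi i\tau}z^2(z-3)/(1-3z)$, with $\tau$ chosen so that the
critical circle map $B_\theta|_{\partial\D}$ has rotation number $\theta$. A
\emph{surgery map} is an orientation-preserving homeomorphism of
$\overline\D$ onto the closure of the Siegel disk of $P_\theta$ at zero, which
maps $\D$ onto that disk with finite distortion and conjugates $B_\theta$ to
$P_\theta$ on $\partial\D$.

\begin{introthm}[Theorem~\ref{thm:surgery}]\label{intro:surgery}
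A David surgery map exists if and only if \eqref{eq:PZ} holds. If a surgery
map has $e^{p\A(K)}\in L^1(\D)$ for some $p>0$ and some gauge with
$\int_1^\infty\A(t)t^{-2}\,dt=\infty$, then
\[
   \sum_{n\ge1}\frac1{1+\max_{j\le n}\log^2a_j}=\infty .
\]
\end{introthm}

The existence statement is that of \cite{PZ}. The divergence of
$\int\A(t)t^{-2}\,dt$ is the standard hypothesis for solving Beltrami equations
of subexponential distortion \cite[Section~20.5]{AIM}.

Section~\ref{sec:preliminaries} contains the pullback inequality and the real
a priori bounds. Section~\ref{sec:lower} constructs the test densities, and
Section~\ref{sec:upper} constructs the extension. These are combined in
Section~\ref{sec:exponent} to prove Theorems~\ref{intro:david}
and~\ref{intro:formula}. Section~\ref{sec:surgery} proves
Theorem~\ref{intro:surgery}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Extensions of finite distortion}

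We identify $\T$ with $\partial\D$, and the half-cylinder
$\{x+iy:x\in\T,\ y>0\}$ with $\D\setminus\{0\}$, by $z\mapsto e^{2\pi iz}$.
This preserves distortion and Dirichlet integrals. The two area elements are
comparable for $y\le1$.

An \emph{extension} of an orientation-preserving circle homeomorphism $\phi$
is a homeomorphism $F$ of $\overline\D$ that equals $\phi$ on the boundary,
belongs to $W^{1,1}_\loc(\D)$, and has finite distortion. The last condition
means that $\|DF\|^2\le KJ_F$ almost everywhere for a finite function $K\ge1$,
where $\|\cdot\|$ is the operator norm. The smallest such $K$ is denoted by
$K_F$. For every Borel function $g\ge0$, the area formula gives
$\int_\D(g\circ F)J_F\dA\le\int_\D g\dA$; see \cite[Section~3.3]{AIM}.

\begin{lemma}[Pullback inequality]\label{lem:pullback}
Let $F$ be an extension of $\phi$ with $K_F\in L^1(\D)$. For real Lipschitz
functions $U,V$ on $\overline\D$,
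\[
   \Bigl|\int_{\partial\D}(V\circ\phi)\,dU\Bigr|^2
   \le\int_\D K_F|\nabla U|^2\dA\int_\D|\nabla V|^2\dA .
\]
\end{lemma}

\begin{proof}
First let $U,V$ be smooth and put $W=V\circ F$. The chain rule and the area
formula give $\int|\nabla W|^2/K_F\dA\le\int|\nabla V|^2\dA$. Since $K_F$ is
integrable, $W\in W^{1,1}(\D)\cap C(\overline\D)$. Hence
$\int_{\partial\D}W\,dU=\int_\D dW\wedge dU$, and the Cauchy--Schwarz
inequality proves the claim. In general, approximate $U$ and $V$ uniformly by
smooth functions whose gradients are bounded and converge almost everywhere.
Both sides pass to the limit.
\end{proof}

\subsection{Dynamical partitions and real bounds}

We use $q_0=1$, $q_1=a_1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$, and write
$L_n=\log a_{n+1}$. Fix $n_0\ge2$ with $q_{n_0}\ge4$, and take $n\ge n_0$
throughout. Constants depend only on $f$ unless stated otherwise, and
$X\asymp Y$ means $C^{-1}Y\le X\le CY$.

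Let $\eta_n$ be the distance from $q_n\theta$ to $\Z$, so that
$\eta_{n-1}=a_{n+1}\eta_n+\eta_{n+1}$. For $I\in\Part_n$, the interval $h(I)$
has length $\eta_{n-1}$ or $\eta_{n-1}+\eta_n$. Thus
\begin{equation}\label{eq:rotation}
    \frac1{2q_n}\le|h(I)|\le\frac2{q_n}.
\end{equation}
The intervals of $\Part_{n+1}$ contained in $I$ are its \emph{children}. Their
number is $a_{n+1}$ or $a_{n+1}+1$. We say that $I$ \emph{splits} if it has at
least two children. Since $\eta_{n-1}>\eta_{n+1}+\eta_{n+2}$, every
$I\in\Part_n$ contains at least two intervals of $\Part_{n+2}$.

\begin{theorem}[Herman--\'Swi\k atek--Yoccoz]\label{thm:real-bounds}
Adjacent intervals of $\Part_n$ have comparable lengths. If $I_1,\ldots,I_k$
are the children of $I\in\Part_n$ in their natural order, then
\begin{equation}\label{eq:parabolic}
    |I_j|\asymp\frac{|I|}{\min\{j,k+1-j\}^2}.
\end{equation}
The constants are independent of $n$ and $I$.
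\end{theorem}

These are the real a priori bounds \cite{Her,Swi} and Yoccoz's almost
parabolic estimate. They are given for this partition in
\cite[Section~6]{PZ}; see also \cite{dFdM}. No other property of $f$ is used
in Sections~\ref{sec:lower}--\ref{sec:exponent}.

\section{Logarithmic coordinates and the lower estimate}\label{sec:lower}

\subsection{The scales of the partition}

\begin{lemma}[Decay of the scales]\label{lem:scales}
There is $\lambda_0<1$ such that, if $I$ splits, every child $I_j$ satisfies
$|I_j|\le\lambda_0|I|$ and $|h(I_j)|\le\lambda_0|h(I)|$. For large $n$,
\[
    \log(1/\Sigma_n(h))\asymp n,\qquad \Sigma_n(h^{-1})\asymp1/q_n .
\]
In particular, both sequences $\Sigma_n(\phi)$ decay at least exponentially.
\end{lemma}

\begin{proof}
The first and last children are comparable to $I$ by \eqref{eq:parabolic}, and
the images of all children are comparable to each other by
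\eqref{eq:rotation}. This gives $\lambda_0$. Hence
$\Sigma_n(h)\le\max_{\Part_n}|I|\le C\lambda_0^{n/2}$. Passing repeatedly to
the first child gives an interval of $\Part_n$ of length at least $C^{-n}$, so
$\Sigma_n(h)\ge C^{-2n}$. The estimate for $h^{-1}$ follows from
\eqref{eq:rotation}, and $q_{n+2}\ge2q_n$.
\end{proof}

Suppose that $a=a_{n+1}\ge8$ and that $I\in\Part_n$ has $k$ children. Its
\emph{center} $m_I$ is the common endpoint of $I_{\lfloor k/2\rfloor}$ and
$I_{\lfloor k/2\rfloor+1}$. The center divides $I$ into two \emph{halves} of
comparable length, and the same is true of their images. For an endpoint $e$
of $I$, define functions on the closed half-cylinder by
\begin{equation}\label{eq:coordinates}
   \sigma_I(z)=-\log\Bigl(\frac{|z-m_I|}{|I|}+\frac1a\Bigr),\qquad
   s_e(\zeta)=\log\bigl(1+q_{n+1}|\zeta-h(e)|\bigr).
\end{equation}
Thus $\sigma_I$ measures depth toward the center of $I$, whereas $s_e$ measures
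distance from an endpoint of $h(I)$. The next lemma shows that $h$ matches
these two coordinates.

\begin{lemma}[Matching of the coordinates]\label{lem:matching}
Let $x$ lie between $e$ and $m_I$, in the $j$-th child counted from $e$. That
child has length comparable to $|I|/j^2$, and
\[
    \sigma_I(x)=\log j+O(1),\qquad s_e(h(x))=\log j+O(1).
\]
\end{lemma}

\begin{proof}
We have $j\le\lceil k/2\rceil$, so the length is given by
\eqref{eq:parabolic}. Summing lengths gives $|x-m_I|/|I|+1/a\le C/j$. If
$j\le k/8$, the children numbered $j+1,\ldots,2j$ lie between $x$ and $m_I$,
and so $|x-m_I|\ge|I|/(Cj)$. Otherwise $1/a\ge1/(Cj)$. This proves the first
formula. By \eqref{eq:rotation}, $q_{n+1}|h(x)-h(e)|$ lies between $(j-1)/2$
and $2j$, which proves the second.
\end{proof}

\subsection{A test density}

\begin{proposition}[Lower estimate]\label{prop:lower}
For every $\eps>0$ there is $C_\eps$ with the following property. If
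$\phi\in\{h,h^{-1}\}$ and $n,L_n\ge C_\eps$, there is a function $\omega$ on
$\D$ with
\begin{equation}\label{eq:density}
   0\le\omega\le C_\eps\frac{a_{n+1}^2}{\Sigma_n(\phi)},\qquad
   \int_\D\omega\dA\le1,
\end{equation}
such that every extension $F$ of $\phi$ with $K_F\in L^1(\D)$ satisfies
\begin{equation}\label{eq:mean}
   \int_\D K_F\,\omega\dA\ge(1-\eps)\gamma L_n^2 .
\end{equation}
\end{proposition}

\begin{proof}
We work on the half-cylinder and write $a=a_{n+1}$, $L=L_n$. Fix a large
constant $b$, and assume $L\ge4b$. Let $\vartheta$ be the continuous function
equal to $0$ on $(-\infty,b]$, equal to $\pi/2$ on $[L-b,\infty)$, and affine
in between. Put
\[
    U_I=\sin\vartheta(\sigma_I),\qquad V_e=\cos\vartheta(s_e).
\]
The function $U_I$ is supported in the half-disk of radius $e^{-b}|I|$ about
$m_I$. The function $V_e$ is supported in the half-disk of radius $e^{-b}/q_n$
about $h(e)$. For $b$ large, the first half-disk lies over the interior of
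$I$, and the second lies over the interior of the image of the two halves
adjacent to $e$. Within each family the supports are therefore disjoint.

Both functions in \eqref{eq:coordinates} are monotone in the distance $\rho$
from their base point, with derivative at most $1/\rho$ in absolute value.
Since $\int\cos^2\vartheta\,d\vartheta=\int\sin^2\vartheta\,d\vartheta=\pi/4$,
polar coordinates give
\begin{equation}\label{eq:energy}
   \int|\nabla U_I|^2\dA,\ \int|\nabla V_e|^2\dA\ \le\
   E:=\frac{\pi^3}{8(L-2b)} .
\end{equation}
Also $q_{n+1}\asymp aq_n$, so
\begin{equation}\label{eq:gradient}
   |\nabla U_I|^2\le CE\,\frac{a^2}{|I|^2},\qquad
   |\nabla V_e|^2\le CE\,\frac{a^2}{|h(I)|^2}.
\end{equation}
As $x$ moves from $e$ to $m_I$, the function $\vartheta(\sigma_I(x))$ increases
from $0$ to $\pi/2$. By Lemma~\ref{lem:matching}, it differs from
$\vartheta(s_e(h(x)))$ by $O(1/L)$. Hence
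\begin{equation}\label{eq:half-pairing}
   \int_e^{m_I}(V_e\circ h)\,dU_I
    =\int_0^{\pi/2}\cos^2\vartheta\,d\vartheta+O(1/L)=\frac\pi4+O(1/L).
\end{equation}

Fix an integer $r$, and let $n$ be so large that $q_n>r$. For a block $B$ of
$r$ consecutive intervals $J_i=[e_{i-1},e_i]\in\Part_n$, $1\le i\le r$, set
\[
    U=\sum_{i=1}^r(-1)^iU_{J_i},\qquad V=\sum_{i=0}^r(-1)^iV_{e_i}.
\]
On the left half of $J_i$, the signs of $U$ and $V\circ h$ are opposite. On the
right half they agree, but the direction of integration is opposite to that
in \eqref{eq:half-pairing}. All $2r$ halves therefore contribute with the same
sign:
\[
   \int_\T(U\circ h^{-1})\,dV=-\int_\T(V\circ h)\,dU
     =r\Bigl(\frac\pi2+O(1/L)\Bigr).
\]
The first equality is a change of variables followed by integration by parts
in a Riemann--Stieltjes integral. Define
\[
   \omega_B=\frac{|\nabla U|^2}{rE}\quad\text{if }\phi=h,\qquad
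   \omega_B=\frac{|\nabla V|^2}{(r+1)E}\quad\text{if }\phi=h^{-1}.
\]
By \eqref{eq:energy}, $\int\omega_B\dA\le1$. Apply Lemma~\ref{lem:pullback},
exchanging $U$ and $V$ in the second case. In both cases we obtain
\begin{equation}\label{eq:block}
   \int K_F\,\omega_B\dA\ge\frac r{r+1}\,\frac{(\pi/2-C/L)^2}{E^2}
     \ge\frac r{r+1}\Bigl(1-\frac{C'}L\Bigr)\gamma L^2 .
\end{equation}

Finally, we average over the $q_n$ blocks. Let $d_B=|J_1|$ if $\phi=h$, and
$d_B=|h(J_1)|$ if $\phi=h^{-1}$. Then $\sum_Bd_B^2=\Sigma_n(\phi)$. Put
$\omega=\Sigma_n(\phi)^{-1}\sum_Bd_B^2\omega_B$. Adjacent intervals are
comparable, so \eqref{eq:gradient} gives $d_B^2\omega_B\le C_ra^2$. At most
$r+1$ of these terms are nonzero at any point, which proves
\eqref{eq:density}. Taking first $r$ and then $L$ large in \eqref{eq:block}
gives \eqref{eq:mean}. Transferring the measure $\omega\dA$ to $\D$ changes the
upper bound for its density by a constant factor.
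\end{proof}

\section{An asymptotically extremal extension}\label{sec:upper}

\begin{theorem}[Upper estimate]\label{thm:upper}
There is an extension $F$ of $h$, locally bi-Lipschitz in $\D$, with the
following properties. The disk is the union of a compact subset and sets
$\Lambda_n$, $n\ge n_0$, with
\[
    |\Lambda_n|\le C\Sigma_n(h),\qquad |F(\Lambda_n)|\le C\Sigma_n(h^{-1}).
\]
For every $\eps>0$ there is $C_\eps$ such that, for all $n\ge n_0$,
\begin{equation}\label{eq:upper}
    K_F\le(1+\eps)\gamma L_n^2+C_\eps\qquad\text{almost everywhere on }\Lambda_n.
\end{equation}
\end{theorem}

\subsection{A map between long rectangles}

Fix $0<\delta<\pi/8$ and put $w=\pi/2-2\delta$. In this subsection, constants
depend on $\delta$.

\begin{lemma}[The model map]\label{lem:model}
For $\ell\ge1$ there is an orientation-preserving bi-Lipschitz homeomorphism
\[
   G:R=[-1,\ell]\times[0,w]\longrightarrow\tilde R=[0,\ell+1]\times[0,w]
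\]
with $K_G\le\ell^2/w^4+C\ell$. The boundary of $R$ consists of four consecutive
arcs, called the bottom, the cut, the top and the wall, with these properties.
\begin{enumerate}
\item[(i)] Their lengths are comparable to $\ell,\ell,1,1$, and the lengths of
their images are comparable to $\ell,1,1,\ell$. On each arc, the tangential
derivative of $G$ is comparable to the ratio of the two lengths.
\item[(ii)] The bottom consists of $[0,\ell]\times\{0\}$, on which $G$ is the
identity, and two arcs of bounded length.
\item[(iii)] The point between the bottom and the cut lies on the right side
of $R$. The other three endpoints are within distance one of the left side.
The image of the point between the wall and the bottom lies on the left side
of $\tilde R$. The other three images are within distance one of the right
side.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=w/\ell$. On $[0,\ell]$ define
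\[
   A(\sigma)=\sin(\kappa\sigma+\delta),\qquad B(s)=\cos(\kappa s+\delta).
\]
Extend $A$ affinely to $[-1,0]$ with $A(-1)=0$, and extend $B$ affinely to
$[\ell,\ell+1]$ with $B(\ell+1)=0$. On the pentagon
\[
   \Delta=\{(\sigma,s):-1\le\sigma\le\ell,\ 0\le s\le\ell+1,\ \sigma\le s\}
\]
consider the functions
\[
   \tau=w\Bigl(1-\frac{B(s)}{B(\max\{\sigma,0\})}\Bigr),\qquad
   t=w\Bigl(1-\frac{A(\sigma)}{A(\min\{s,\ell\})}\Bigr).
\]
The denominators are at least $\sin\delta$. For fixed $\sigma$, the function
$\tau$ increases from $0$ to $w$. For fixed $s$, the function $t$ decreases
from $w$ to $0$. Their derivatives satisfy
$|\tau_\sigma|+|t_s|\le C/\ell$ and
\begin{equation}\label{eq:partials}
   \tau_s\asymp\begin{cases}1/\ell,&s<\ell,\\1,&s>\ell,\end{cases}\qquad
   -t_\sigma\asymp\begin{cases}1/\ell,&\sigma>0,\\1,&\sigma<0.\end{cases}
\end{equation}
Thus $(\sigma,\tau)$ and $(s,t)$ are bi-Lipschitz maps of $\Delta$ onto $R$ and
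$\tilde R$. Define $G(\sigma,\tau)=(s,t)$. Then
\[
   DG=\frac1{\tau_s}\begin{pmatrix}-\tau_\sigma&1\\
        t_\sigma\tau_s-t_s\tau_\sigma&t_s\end{pmatrix},\qquad
   J_G=-\frac{t_\sigma}{\tau_s}>0 .
\]
Bounding the operator norm by the Hilbert--Schmidt norm gives
\[
   K_G\le\frac{1+\tau_\sigma^2+t_s^2+(t_\sigma\tau_s-t_s\tau_\sigma)^2}
              {|t_\sigma|\,\tau_s}.
\]
For $0<\sigma<s<\ell$, the numerator is $1+O(\ell^{-2})$ and the denominator is
\[
   w\kappa\,\frac{\cos(\kappa\sigma+\delta)}{\sin(\kappa s+\delta)}\cdot
   w\kappa\,\frac{\sin(\kappa s+\delta)}{\cos(\kappa\sigma+\delta)}
   =\frac{w^4}{\ell^2}.
\]
Elsewhere the numerator is bounded and the denominator is at least
$1/(C\ell)$. This proves the distortion bound.

We specify the four arcs on $\partial\Delta$. The bottom is the union of the
sides $s=0$, $\sigma=s$ and $\sigma=\ell$. The cut is
$\{s=\ell+1,\ \sigma\ge0\}$, the wall is $\{\sigma=-1,\ s\le\ell\}$, and the top
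is the remaining arc. Assertions (i)--(iii) now follow from
\eqref{eq:partials} and the fact that $\tau=t=0$ on $\sigma=s$.
\end{proof}

\subsection{The layers}

At an endpoint of $\Part_n$, let $y_n$ be the mean of the lengths of the two
adjacent intervals. Extend $y_n$ affinely to each interval. Define
$\tilde y_n$ in the same way from the partition $h(\Part_n)$. By
Theorem~\ref{thm:real-bounds} and \eqref{eq:rotation}, these functions are
uniformly Lipschitz, with $y_n\asymp|I|$ on $I$ and $\tilde y_n\asymp|h(I)|$ on
$h(I)$.

Put $d=y_n-y_{n+1}$ and $\tilde d=\tilde y_n-\tilde y_{n+1}$. At an endpoint of
$I\in\Part_n$, the value of $d$ is zero if neither adjacent interval splits.
Otherwise it is comparable to $|I|$, by Lemma~\ref{lem:scales}. At an endpoint
of $\Part_{n+1}$ interior to $I$, we have $y_{n+1}\le|I|/2$ and
$y_n\ge(1+1/C)|I|/2$. Hence
\begin{equation}\label{eq:thickness}
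    d\asymp|I|\quad\text{on }I\qquad\text{whenever $I$ splits}.
\end{equation}
The corresponding statements hold for $\tilde d$. Define the \emph{layers}
\[
   \Lambda_n=\{y_{n+1}(x)\le y\le y_n(x)\},\qquad
   \tilde\Lambda_n=\{\tilde y_{n+1}(x)\le y\le\tilde y_n(x)\}.
\]
Their areas are at most $C\Sigma_n(h)$ and $C\Sigma_n(h^{-1})$. The part of a
layer over a single interval is a \emph{cell}. Let $h_n$ agree with $h$ at the
endpoints of $\Part_n$ and be affine between them. On the graphs we prescribe
the \emph{level maps}
\begin{equation}\label{eq:level}
    (x,y_n(x))\longmapsto\bigl(h_n(x),\tilde y_n(h_n(x))\bigr).
\end{equation}

\begin{lemma}[Bounded partial quotients]\label{lem:bounded}
The level maps extend to a homeomorphism $\Lambda_n\to\tilde\Lambda_n$ that
maps cells to cells, is bi-Lipschitz on each cell, and has distortion bounded
in terms of $f$ and $a_{n+1}$ alone.
\end{lemma}

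\begin{proof}
For $0\le\lambda\le1$, put $X=(1-\lambda)h_{n+1}(x)+\lambda h_n(x)$ and map
\begin{equation}\label{eq:interpolation}
   \bigl(x,\,y_{n+1}(x)+\lambda d(x)\bigr)\longmapsto
   \bigl(X,\,\tilde y_{n+1}(X)+\lambda\tilde d(X)\bigr).
\end{equation}
Rescale $I$ and $h(I)$ to unit length. If $I$ splits, then
\eqref{eq:thickness} shows that $(x,\lambda)$ and $(X,\lambda)$ are uniformly
bi-Lipschitz coordinates on the two cells. The map
$(x,\lambda)\mapsto(X,\lambda)$ is bi-Lipschitz with a constant depending on
$a_{n+1}$.

If $I$ does not split, then $X=h_n(x)$ is affine. The functions $d$ and
$\tilde d\circ h_n$ are affine and vanish at the same endpoints. If they vanish
at both, the two level maps agree over $I$. If they vanish at exactly one,
their ratio is a constant comparable to one. Otherwise their ratio is
comparable to one and has bounded derivative. In each case the claim follows.
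\end{proof}

\subsection{Large partial quotients}

\begin{lemma}[The sharp layer map]\label{lem:large}
For each $0<\delta<\pi/8$ there is $C_\delta$ such that, if $L_n\ge C_\delta$,
the homeomorphism in Lemma~\ref{lem:bounded} can be chosen with distortion at
most
\[
    \frac{L_n^2}{(\pi/2-2\delta)^4}+C_\delta L_n .
\]
\end{lemma}

\begin{proof}
Write $a=a_{n+1}$ and $L=L_n$. Constants may depend on $\delta$. We divide each
cell into two quadrilaterals. In each we place a long sector, on which we use
the model map, and then fill in the rest with distortion $O(L)$.

\smallskip
\emph{Step 1: flattening the layer.}
Every interval splits. By \eqref{eq:thickness}, there is a constant $M\ge2$
with $Md\ge y_n$. The map
\[
    \Pi(x,y)=\bigl(x,\ \min\{y,\,M(y-y_{n+1}(x))\}\bigr)
\]
takes $\Lambda_n$ onto $\{0\le y\le y_n(x)\}$. It is uniformly bi-Lipschitz,
fixes the upper graph, and is the identity wherever $y\ge2y_{n+1}(x)$. Define
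$\tilde\Pi$ on $\tilde\Lambda_n$ in the same way. We shall construct a map
$F_0$ between the flattened layers that equals $h_{n+1}$ on $y=0$ and
\eqref{eq:level} on the upper graph. The required map is then
$\tilde\Pi^{-1}\circ F_0\circ\Pi$.

\smallskip
\emph{Step 2: the quadrilaterals and their boundary map.}
A flattened cell is a trapezoid. Divide the trapezoid over $I$ by the vertical
segment over $m_I$. Divide the trapezoid over $h(I)$ by the segment from
$h(m_I)$ to the image of $(m_I,y_n(m_I))$ under \eqref{eq:level}. For each
endpoint $e$ of $I$ we obtain a corresponding pair of convex quadrilaterals
$Y,\tilde Y$. Their angles stay away from $0$ and $\pi$, and their sides are
comparable to $|I|$ and $|h(I)|$, respectively. We call the sides the bottom,
the cut, the top and the wall. The cut is the dividing segment, and the wall
lies over $e$ or $h(e)$.

The boundary map $\partial Y\to\partial\tilde Y$ is already prescribed on the
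bottom and the top. On the wall, map height $y$ to height $\tilde y$ so that
$\log(1+q_{n+1}\tilde y)$ is proportional to $y$. On the cut, make the distance
of the image point from $h(m_I)$ proportional to $\log(1+ay/|I|)$. These rules
agree for adjacent quadrilaterals.

Now move $m_I$ to the origin in $Y$ and divide lengths by $|I|$. Move $h(e)$ to
the origin in $\tilde Y$ and divide lengths by $|h(I)|$. After reflecting where
necessary, both quadrilaterals lie in the first quadrant, with their bottoms
on the real axis. The cut of $Y$ and the wall of $\tilde Y$ lie on the
imaginary axis. Give both the conformal metric
\[
    \varrho=\frac{|dz|}{|z|+1/a}.
\]
The $\varrho$-lengths of the bottom, cut, top and wall are comparable to
$L,L,1,1$ in $Y$, and to $L,1,1,L$ in $\tilde Y$.

On each side, the $\varrho$-derivative of the boundary map is comparable to the
ratio of these lengths. On the cut, the top and the wall this follows from the
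definitions. On the bottom, Lemma~\ref{lem:matching} shows that the $j$-th
child and its image both have $\varrho$-length comparable to $1/j$, and
$h_{n+1}$ is affine on that child. The same lemma shows that their
$\varrho$-distances along the bottom from the respective walls are both
$\log j+O(1)$.

\smallskip
\emph{Step 3: the sectors.}
For a large constant $b$, the sector
\[
   \{e^b/a\le|z|\le e^{-b},\ \ \delta\le\arg z\le\pi/2-\delta\}
\]
lies in the interior of both quadrilaterals. Denote its two copies by $S$ and
$\tilde S$. At their points the height is at least $|z|\sin\delta$. In the
normalized coordinates, Lemma~\ref{lem:matching} and \eqref{eq:rotation} give
\[
   y_{n+1}\le C(|z|+1/a)^2\le C'e^{-b}|z|\ \text{ on }S,\qquad
   \tilde y_{n+1}\le C/a\le Ce^{-b}|z|\ \text{ on }\tilde S,
\]
with $C,C'$ independent of $b$. We may therefore fix $b$ so that $\Pi$ and
$\tilde\Pi$ are the identity on the sectors.

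Use the coordinates $(-\log|z|,\arg z)$ on $S$ and $(\log(a|z|),\arg z)$ on
$\tilde S$. They are conformal up to orientation, and each identifies the
sector with $[b,L-b]\times[\delta,\pi/2-\delta]$. In both, the first coordinate
increases from the wall toward the cut along the bottom, and the second
increases away from the bottom. After translation, Lemma~\ref{lem:model} with
$\ell=L-2b-1$ defines an orientation-preserving map $F_0:S\to\tilde S$ with
distortion at most $L^2/w^4+CL$.

\smallskip
\emph{Step 4: the frames.}
The logarithmic coordinates map the part $e^b/a\le|z|\le e^{-b}$ of $Y$ onto
$[b,L-b]\times[0,\pi/2]$, and are uniformly bi-Lipschitz for $\varrho$. Two
pieces of $Y$ remain. After rescaling, one is a quarter disk of fixed radius.
The other is bounded by two rays, a circular arc and a uniformly Lipschitz
graph in polar coordinates. Each can be mapped uniformly bi-Lipschitzly onto a
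rectangle of size $1\times\pi/2$, isometrically in the angle on its circular
arc. We thus obtain a uniformly bi-Lipschitz chart
\[
    (Y,\varrho)\longrightarrow[b-1,L-b+1]\times[0,\pi/2].
\]
In this chart, the frame $Y\setminus\operatorname{int}S$ lies between two
rectangles. Identify corresponding sides affinely and join corresponding points
by segments. This identifies the frame with $\partial S\times[0,1]$, with
uniform bi-Lipschitz constants for the path metrics.

The inner boundary of the frame carries the four endpoints from
Lemma~\ref{lem:model}, and the outer boundary carries the four corners of $Y$.
The two quadruples have the same cyclic order. By
Lemma~\ref{lem:model}(iii), corresponding points are at bounded distance along
$\partial S$. Corresponding arcs have comparable lengths. There is therefore a
piecewise affine homeomorphism $\beta$ of $\partial S$ that matches the
quadruples, with bounded displacement and $\beta'\asymp1$. The map
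$(x,\lambda)\mapsto((1-\lambda)x+\lambda\beta(x),\lambda)$, written in an
arclength parameter, is uniformly bi-Lipschitz. Composing with it, we may assume
that the quadruples coincide. Do the same in $\tilde Y$.

Each frame is now the union of four rectangles, one for each side.
Corresponding rectangles have the form $[0,l]\times[0,1]$ and
$[0,\tilde l]\times[0,1]$. The model map and the boundary map of Step 2 give
increasing homeomorphisms $g_0,g_1:[0,l]\to[0,\tilde l]$ with
$g_0',g_1'\asymp\tilde l/l$. Define
\[
    F_0(x,\lambda)=\bigl((1-\lambda)g_0(x)+\lambda g_1(x),\ \lambda\bigr).
\]
These definitions agree on common sides, and the distortion is at most
\begin{equation}\label{eq:frame}
    C\Bigl(\frac{\tilde l}{l}
       +\frac{l}{\tilde l}\bigl(1+\|g_1-g_0\|_\infty^2\bigr)\Bigr).
\end{equation}
For the wall, $l\asymp1$ and $\|g_1-g_0\|_\infty\le\tilde l\asymp L$. For the
cut and the top, $l\le CL$ and $\|g_1-g_0\|_\infty\le\tilde l\asymp1$. For the
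bottom, $l\asymp\tilde l$, and both $g_i(x)$ equal $x+O(1)$ by
Lemma~\ref{lem:model}(ii) and the end of Step 2. Thus \eqref{eq:frame} is
$O(L)$ in all four cases.

The frame charts and the flattening maps multiply this bound by a constant.
They do not affect the distortion on the sectors. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Use Lemma~\ref{lem:bounded} on layers with small $a_{n+1}$ and
Lemma~\ref{lem:large} on the others. In the latter, let $\delta$ tend to zero
as a function of $a_{n+1}$, so slowly that $C_\delta=o(L_n)$. Since
$(\pi/2)^{-4}=\gamma$, this gives \eqref{eq:upper}. The layer maps agree on the
graphs by \eqref{eq:level}. Between the graph of $y_{n_0}$ and the line $y=1$,
interpolate to the identity as in \eqref{eq:interpolation}. Use the identity
above that line.

A compact subset of $\D$ meets finitely many layers, so $F$ is a locally
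bi-Lipschitz homeomorphism of $\D$. It maps the cell over $I$ onto the cell
over $h(I)$, and the diameters of these cells tend uniformly to zero with $n$.
Hence $F$ extends to a homeomorphism of $\overline\D$ with boundary values $h$.
\end{proof}

\section{The critical exponent}\label{sec:exponent}

\begin{mainthm}\label{thm:main}
For every gauge $\A$ and for $\phi\in\{h,h^{-1}\}$,
\begin{equation}\label{eq:formula}
   p_\A(\phi)=\liminf_{n\to\infty}
      \frac{\log(1/\Sigma_n(\phi))}{\A(\gamma L_n^2)}.
\end{equation}
Moreover, the map $F$ of Theorem~\ref{thm:upper} satisfies
$e^{p\A(K_F)}\in L^1(\D)$ for every gauge and every $p<p_\A(h)$. Its inverse
has the corresponding property for every $p<p_\A(h^{-1})$.
\end{mainthm}

\begin{proof}
Write $\Sigma_n=\Sigma_n(\phi)$, and let $p_*$ be the right side of
\eqref{eq:formula}.

Suppose that an extension of $\phi$ has distortion $K$ with
$e^{p\A(K)}\in L^1(\D)$ for some $p>0$. Then $K\in L^1(\D)$ by
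\eqref{eq:gauge}. Fix $0<\eps<1/2$. For $n$ and $L_n$ large, take $\omega$ from
Proposition~\ref{prop:lower} and put $T=(1-2\eps)\gamma L_n^2$. Since $\omega$
has mass at most one, \eqref{eq:mean} gives
\[
    \int_{\{K>T\}}K\omega\dA\ge\eps\gamma L_n^2\ge1 .
\]
By \eqref{eq:gauge}, for $T$ large and $t>T$ we have
\[
    t\le e^{\eps p\A(t)}\le e^{-(1-\eps)p\A(T)}e^{p\A(t)} .
\]
Combining these inequalities with \eqref{eq:density} yields
\[
    1\le C_\eps\,\frac{e^{2L_n}}{\Sigma_n}\,e^{-(1-\eps)p\A(T)}
         \int_\D e^{p\A(K)}\dA .
\]
Take logarithms and use $\A(T)\ge(1-2\eps)^N\A(\gamma L_n^2)$. With a constant
independent of $n$,
\[
    \log(1/\Sigma_n)\ge(1-\eps)(1-2\eps)^Np\,\A(\gamma L_n^2)-2L_n-C .
\]
By \eqref{eq:gauge}, $2L_n+C\le\eps\A(\gamma L_n^2)$ once $L_n$ is large
enough. Along the indices for which $L_n$ stays below any fixed threshold, the
quotient in \eqref{eq:formula} tends to infinity. Hence
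$p_*\ge(1-\eps)(1-2\eps)^Np-\eps$. Letting $\eps\to0$ gives
$p_\A(\phi)\le p_*$.

Conversely, let $0<p<p_*$. Choose $\eps>0$ with $(1+2\eps)^Np<p_*$. By
\eqref{eq:upper} and \eqref{eq:gauge}, there are $\alpha>0$ and $C$ such that
\[
    p\A(K_F)\le(1+2\eps)^Np\,\A(\gamma L_n^2)+C
       \le(1-\alpha)\log(1/\Sigma_n)+C
\]
on $\Lambda_n$ for all large $n$. If $\phi=h$, the integral of $e^{p\A(K_F)}$
over $\Lambda_n$ is therefore at most $C\Sigma_n^\alpha$. These bounds are
summable by Lemma~\ref{lem:scales}, and $K_F$ is bounded on compact subsets of
$\D$. If $\phi=h^{-1}$, use $K_{F^{-1}}=K_F\circ F^{-1}$ and integrate over
$F(\Lambda_n)$ instead.
\end{proof}

\begin{theorem}[David extensions]\label{thm:david}
With the convention that a quotient with denominator zero is infinite,
\[
   p(h)\asymp\liminf_{n\to\infty}\frac{n}{\log^2a_{n}},\qquad
   p(h^{-1})=\frac{\pi^4}{16}\liminf_{n\to\infty}\frac{\log q_n}{\log^2a_{n+1}}.
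\]
Thus $h$ has a David extension exactly when $\log a_n=O(\sqrt n)$, and
$h^{-1}$ has one exactly when $\log a_{n+1}=O(\sqrt{\log q_n})$. The
corresponding conditions with $o$ in place of $O$ characterize the existence
of an extension in the Orlicz heart.
\end{theorem}

\begin{proof}
Take $\A(t)=\max\{1,t\}$ in \eqref{eq:formula} and apply
Lemma~\ref{lem:scales}. A David extension of $\phi$ exists exactly when
$p(\phi)>0$. By the last assertion of Main Theorem~\ref{thm:main}, an extension
in the heart exists exactly when $p(\phi)=\infty$.
\end{proof}

The two conditions are different. If $a_n=\lfloor e^n\rfloor$, then
$\log q_n\sim n^2/2$. In this case $h$ has no David extension, whereas
$p(h^{-1})=\pi^4/32$.

Formula \eqref{eq:formula} does not decide whether the critical exponent itself
is attained. We have also not treated maps with several critical points, for
which \eqref{eq:parabolic} must be modified.

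\section{Siegel disks and the range of surgery}\label{sec:surgery}

\begin{theorem}\label{thm:surgery}
Suppose that there is a surgery map $\varphi$ with
$e^{p\A(K_\varphi)}\in L^1(\D)$ for some gauge $\A$ and some $p>0$. Then
\begin{equation}\label{eq:surgery}
    \A(\log^2a_n)=O(n).
\end{equation}
In particular, a David surgery map exists if and only if \eqref{eq:PZ} holds.
If in addition $\int_1^\infty\A(t)t^{-2}\,dt=\infty$, then
$\sum_n1/M_n=\infty$, where $M_n=1+\max_{j\le n}\log^2a_j$.
\end{theorem}

\begin{proof}
The Siegel disk $\varphi(\D)$ is a Jordan domain. Its conformal linearizing
coordinate $\psi:\varphi(\D)\to\D$ therefore extends to a homeomorphism of the
closures. On $\partial\D$, the map $\psi\circ\varphi$ conjugates $B_\theta$ to
the rotation by $\theta$. After multiplying $\psi$ by a unimodular constant,
$\psi\circ\varphi$ is an extension of the linearizing map $h$ of
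$B_\theta|_{\partial\D}$. Its distortion is $K_\varphi$, so $p_\A(h)>0$. Now
\eqref{eq:formula}, \eqref{eq:gauge} and Lemma~\ref{lem:scales} give
\eqref{eq:surgery}. For the David gauge this is \eqref{eq:PZ}. Conversely,
under \eqref{eq:PZ} the David homeomorphism constructed in \cite{PZ} restricts
to a surgery map.

The last assertion is clear if $(M_n)$ is bounded. Otherwise
\eqref{eq:surgery} and \eqref{eq:gauge} give $\A(M_n)\le Cn$, and summation by
parts yields
\[
   \int_{M_1}^\infty\frac{\A(t)}{t^2}\,dt
    \le C\sum_{n\ge1}(n+1)\Bigl(\frac1{M_n}-\frac1{M_{n+1}}\Bigr)
    \le2C\sum_{n\ge1}\frac1{M_n}.\qedhere
\]
\end{proof}

For example, no gauge with $\int_1^\infty\A(t)t^{-2}\,dt=\infty$ admits a
surgery map when $\log a_n\sim n^\alpha$ with $\alpha>1/2$. This restricts the
regularity of a conjugacy with the Blaschke model. It does not assert that the
conclusions of \cite{PZ} about the Julia set fail for these rotation numbers.

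\end{document}
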